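\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\SR}{\mathbb S\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Inclusion and equality of matricial LMI sets]
{Inclusion and equality of matricial LMI sets\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 15A22; Secondary 46L07, 90C22}
\keywords{linear matrix inequality (LMI), free spectrahedron,
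Positivstellensatz, Gleichstellensatz}

\begin{abstract}
Substitute symmetric matrices of all sizes into two monic linear matrix
inequalities (LMIs). Helton, Klep and McCullough determined when the first
solution set, assumed bounded, lies in the second (the Linear
Positivstellensatz) and when the two sets coincide (the Linear
Gleichstellensatz). We give short, self-contained proofs of both theorems.

For inclusion, a point is separated from a compact convex set in Euclidean
space. For equality, we take a defining pencil of least size and maximize a
quadratic function over the certificates that this pencil dominates itself.
Expanding a square then shows that it is a direct summand of every other
defining pencil. Boundedness is not needed for this. The proofs use no
extension theorem for completely positive maps, no boundary theory, no matrix
extreme points and no algebraic geometry.
\end{abstract}

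\maketitle

\section{Introduction and main results}

We fix notation, state the two theorems, and compare the proofs given here
with those in the literature.

\subsection{Pencils and their LMI sets}
Matrices are real, ${}^*$ is the transpose, and $\SR^{d\times d}$ is the space
of symmetric $d\times d$ matrices. A {\bf monic linear pencil} of {\bf size}
$d\geq1$ is an expression
\[
L(x)=I_d+\sum_{j=1}^g A_jx_j,\qquad A_j\in\SR^{d\times d}.
\]
Its value at $X\in(\SR^{n\times n})^g$ is
$L(X)=I_d\otimes I_n+\sum_j A_j\otimes X_j$, and its {\bf matricial LMI set},
or free spectrahedron, is
\[
\cD_L=\bigcup_{n\in\N}\cD_L(n),\qquad
\cD_L(n)=\{X\in(\SR^{n\times n})^g\mid L(X)\succeq0\}.
\]
This set is {\bf bounded} if the norms of its elements have a common bound.
Throughout, $L$ is as above and
\[
M(x)=I_m+\sum_{j=1}^g B_jx_j
\]
is a second monic linear pencil, of size $m$. The two are {\bf unitarily
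equivalent} if $M=U^*LU$ for a real unitary (that is, orthogonal) matrix $U$.

A {\bf subpencil} $\tilde L$ of $L$ is the restriction of $L$ to a nonzero
subspace invariant under all the $A_j$. It is a direct summand of $L$, since
the $A_j$ are symmetric. It is {\bf defining} if $\cD_{\tilde L}=\cD_L$, and
{\bf minimal defining} if in addition none of its proper subpencils is
defining. A pencil without proper subpencils is {\bf irreducible}. Every monic
linear pencil is an orthogonal direct sum of irreducible ones.

\subsection{The two theorems}
The following are the main results on LMIs of Helton, Klep and McCullough
\cite[Theorems 1.1 and 1.2]{HKM13}.

\begin{thm}[Linear Positivstellensatz]\label{thm:pos}
Let $L$ and $M$ be monic linear pencils of sizes $d$ and $m$, with $\cD_L$
bounded. The inclusion $\cD_L\subseteq\cD_M$ holds exactly when
\begin{equation}\label{eq:pos}
M(x)=V^*\big(I_\mu\otimes L(x)\big)V
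\end{equation}
for some $\mu\in\N$ and some isometry $V\in\R^{\mu d\times m}$. One can take
$\mu=dm$.
\end{thm}

\begin{thm}[Linear Gleichstellensatz]\label{thm:gleich}
Let $\tilde L_1$ and $\tilde L_2$ be minimal defining subpencils of monic
linear pencils $L_1$ and $L_2$. The equality $\cD_{L_1}=\cD_{L_2}$ holds
exactly when $\tilde L_1$ and $\tilde L_2$ are unitarily equivalent.
\end{thm}

In \cite{HKM13} the second theorem also carries a boundedness hypothesis. The
form stated here is due to Zalar \cite{Zal}.

\subsection{Earlier proofs}
The original proof of Theorem \ref{thm:pos} shows that $A_j\mapsto B_j$ defines
a unital completely positive map, extends this map to the full matrix algebra,
and factors the extension. The operator version in \cite{Zal} follows the same
route. The convex Positivstellensatz of \cite{HKM12} gives another proof, by
separation from a closed cone followed by a Gelfand--Naimark--Segal
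construction. One can also apply the matricial Hahn--Banach theorem of Effros
and Winkler \cite{EW}; see \cite{Kri}.

Theorem \ref{thm:gleich} has been the harder of the two. In \cite{HKM13} it
rests on the \v Silov ideal, Arveson's theorem on implementing complete
isometries \cite{Arv}, and the classification of finite dimensional real
$C^*$-algebras. The extensions in \cite{Zal,DDSS,PS} also use Arveson's
boundary theory. Kriel \cite{Kri} found two more elementary proofs. One
decomposes $\cD_L$ into irreducible spectrahedra and uses the algebraic geometry
of their boundaries; see also \cite[Corollary 4]{Vol}. The other goes through a
Minkowski theorem for matrix convex sets and absolute extreme points. For
irreducible pencils the result is close to Arveson's criterion for unitary
similarity. Farenick's finite dimensional proof of that criterion \cite{Far}
uses an ergodic theorem, the Choi--Effros product and Kadison's isometry
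theorem.

\subsection{The present proofs}
We use three facts without proof: the spectral theorem for symmetric matrices,
strict separation of a point from a compact convex subset of $\R^N$, and the
existence of a maximum of a continuous function on a nonempty compact set.

The proof of Theorem \ref{thm:pos} is a pared-down form of the Effros--Winkler
argument; compare \cite[\S2]{FNT}. Normalizing a trace makes the relevant convex
set compact and the separating matrix positive definite. As a result there is
no map to extend, no cone to prove closed, and no approximation step.

The main simplification is Lemma \ref{lem:key}, which replaces the boundary
theory by one maximization. We have not found this argument in the literature,
but its ingredients have precedents. Inequality \eqref{eq:schwarz} below is the
Schwarz inequality for completely positive maps \cite{Pau}, with its remainder
kept. Maximizing a convex function over all representations of a point is the
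idea of the Herv\'e--Bonsall proof of Choquet's theorem \cite{Phe}, and it is
related to the maximal dilations of \cite{DM,EH}. Minimality under all
compressions, rather than under restriction to direct summands, was studied by
Passer and Shalit \cite{Pas,PS}.

\subsection{Outline}
Section \ref{sec:prelim} introduces certificates and proves two standard
lemmas. Theorem \ref{thm:pos} is proved in Section \ref{sec:incl} and Theorem
\ref{thm:gleich} in Section \ref{sec:equal}.

\section{Preliminaries on certificates}\label{sec:prelim}

For a finite family $V=(V_k)$ of $d\times m$ matrices, put
\[
\Phi_V(T)=\sum_k V_k^*TV_k,\qquad T\in\SR^{d\times d}.
\]
The map $\Phi_V$ is linear and preserves the order $\succeq$.

\begin{definition}
The family $V$ is a {\bf certificate} from $L$ to $M$, written $V:L\to M$, if
\[
\Phi_V(I)\preceq I\qquad\text{and}\qquad \Phi_V(A_j)=B_j\quad(j=1,\dots,g).
\]
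\end{definition}

In this case $M(x)=\big(I-\Phi_V(I)\big)+\sum_kV_k^*L(x)V_k$, so
$\cD_L\subseteq\cD_M$. Certificates can be composed. If $V:L\to M$ and
$W:M\to N$, then the family $VW=(V_kW_l)_{k,l}$ has
$\Phi_{VW}=\Phi_W\circ\Phi_V$, and hence $VW:L\to N$.

Composition makes families longer. The next observation, familiar from
\cite{Choi}, shortens them again and supplies all the compactness we need.

\begin{lem}\label{lem:short}
For each finite family $V$ of $d\times m$ matrices there is a family $V'$ of
exactly $dm$ such matrices with $\Phi_{V'}=\Phi_V$.
\end{lem}

\begin{proof}
List the entries of $V_k$ in a vector $v_k\in\R^{dm}$. Since
\[
\Phi_V(T)_{ab}=\sum_{p,q}T_{pq}\sum_k(V_k)_{pa}(V_k)_{qb},
\]
the map $\Phi_V$ depends only on $G=\sum_kv_kv_k^*\succeq0$. Replacing the $v_k$
by the $dm$ columns of $G^{1/2}$ does not change $G$.
\end{proof}

We also need Schur's lemma, in a form valid over the reals.

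\begin{lem}\label{lem:schur}
If $L$ and $M$ are irreducible and a matrix $T\neq0$ satisfies $B_jT=TA_j$ for
all $j$, then $L$ and $M$ are unitarily equivalent.
\end{lem}

\begin{proof}
Transposing gives $T^*B_j=A_jT^*$, so $T^*T$ commutes with each $A_j$. Its
eigenspaces are therefore invariant, and $T^*T=cI$ with $c>0$. The range of $T$
is invariant under each $B_j$, so $T$ is onto. Thus $U=c^{-1/2}T$ is unitary and
$U^*MU=L$.
\end{proof}

\section{Proofs of the inclusion and equality theorems}

\subsection{One separation: Linear Positivstellensatz}\label{sec:incl}
We prove a slightly stronger statement, which isolates the role of boundedness.

\begin{prop}\label{prop:sep}
Suppose no linear combination of $A_1,\dots,A_g$ is positive definite. If
$\cD_L(m)\subseteq\cD_M(m)$, then there is a certificate $V:L\to M$ with
$\Phi_V(I)=I$.
\end{prop}

\begin{proof}
Put $A_0=I_d$ and $B_0=I_m$. With $V$ ranging over finite families of
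$d\times m$ matrices, let
\[
\cK=\big\{\big(\Phi_V(A_0),\dots,\Phi_V(A_g)\big)\mid \tr\Phi_V(I)=m\big\}
\subseteq(\SR^{m\times m})^{g+1}.
\]
This set is convex, as one sees by concatenating families $\sqrt t\,V$ and
$\sqrt{1-t}\,V'$. By Lemma \ref{lem:short} it is a continuous image of a
Euclidean sphere, so it is compact. We must show that $(B_0,\dots,B_g)\in\cK$.

If not, there are $X_0,\dots,X_g\in\SR^{m\times m}$ and $c\in\R$ with
\begin{equation}\label{eq:sep}
\sum_{j=0}^g\tr(B_jX_j)<c<\sum_{j=0}^g\tr(C_jX_j)
\qquad\text{for all }C\in\cK.
\end{equation}
Since $\tr B_0=\tr C_0=m$, replacing $X_0$ by $X_0-\frac cmI$ makes $c=0$. If the
vector $z$ lists the entries of a matrix $Z$ row by row, then
$\tr(Z^*AZX)=z^*(A\otimes X)z$ for symmetric $A$ and $X$. Apply this on the right
of \eqref{eq:sep} to families with a single member $Z$, and on the left to
$Z=I_m$. The result is
\begin{equation}\label{eq:witness}
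\sum_{j=0}^gA_j\otimes X_j\succ0,\qquad
\sum_{j=0}^gB_j\otimes X_j\not\succeq0.
\end{equation}

For $0\neq u\in\R^m$, compressing the first matrix by $I\otimes u$ gives
\[
(u^*X_0u)I+\sum_{j=1}^g(u^*X_ju)A_j\succ0.
\]
By hypothesis the last sum is not positive definite, so $u^*X_0u>0$. Hence
$X_0\succ0$. Now conjugate \eqref{eq:witness} by $I\otimes X_0^{-1/2}$. The tuple
$(X_0^{-1/2}X_jX_0^{-1/2})_{j=1}^g$ lies in $\cD_L(m)$ but not in $\cD_M(m)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:pos}}]
Evaluating \eqref{eq:pos} at $X\in\cD_L$ gives $M(X)\succeq0$. Conversely,
suppose $\cD_L\subseteq\cD_M$. If $\sum_j y_jA_j\succ0$ for some $y\in\R^g$, then
$y\ne0$ and $ty\in\cD_L(1)$ for all $t>0$, which boundedness forbids. So
Proposition \ref{prop:sep} applies. By Lemma \ref{lem:short} we may take the
certificate to have $dm$ members. Stacked in a column, they form the isometry
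in \eqref{eq:pos}.
\end{proof}

Adjoining a constant summand, as in \cite{Zal}, covers arbitrary $L$.

\begin{cor}\label{cor:cert}
For any monic linear pencils $L$ and $M$, we have $\cD_L\subseteq\cD_M$ if and
only if there is a certificate $L\to M$.
\end{cor}

\begin{proof}
One direction was noted in Section \ref{sec:prelim}. For the other, $L\oplus1$
has the same LMI set as $L$, and no combination of its coefficients
$A_j\oplus0$ is positive definite. Take a certificate $L\oplus1\to M$ from
Proposition \ref{prop:sep} and delete the last row of each member.
\end{proof}

\subsection{One maximization: Linear Gleichstellensatz}\label{sec:equal}
Say that $L$ has {\bf least size} if no monic linear pencil of smaller size,
whether a subpencil of $L$ or not, has the same matricial LMI set. Every
matricial LMI set is defined by some pencil of least size. Theorem
\ref{thm:gleich} will follow at once from the next statement.

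\begin{thm}\label{thm:summand}
If $L$ has least size and $\cD_M=\cD_L$, then $L$ is unitarily equivalent to a
subpencil of $M$.
\end{thm}

The heart of the proof is the following lemma.

\begin{lem}\label{lem:key}
Suppose $L$ has least size, some $A_j$ is nonzero, and $\cD_M=\cD_L$. Then every
certificate $W:M\to L$ satisfies $B_jW_k=W_kA_j$ for all $j$ and $k$.
\end{lem}

\begin{proof}
Put $E_{jk}=B_jW_k-W_kA_j$. Expanding, and using $\Phi_W(B_j)=A_j$, we get
\begin{equation}\label{eq:schwarz}
\sum_kE_{jk}^*E_{jk}
=\Phi_W(B_j^2)-2A_j^2+A_j\Phi_W(I)A_j
\preceq\Phi_W(B_j^2)-A_j^2.
\end{equation}
Corollary \ref{cor:cert} provides a certificate $V:L\to M$, and the same
computation for $V$ shows that $\Phi_V(A_j^2)\succeq B_j^2$. Therefore
\begin{equation}\label{eq:gain}
\Phi_{VW}(A_j^2)\succeq\Phi_W(B_j^2)\succeq A_j^2+\sum_kE_{jk}^*E_{jk}.
\end{equation}

Among all certificates $R=(R_l):L\to L$, choose one that maximizes
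\[
f(R)=\sum_{j=1}^g\tr\Phi_R(A_j^2).
\]
This is possible because, by Lemma \ref{lem:short}, only certificates with $d^2$
members need be considered, and these form a nonempty compact set. The
composition $VWR$ is also a certificate $L\to L$. Applying $\tr\Phi_R$ to
\eqref{eq:gain} and summing over $j$ gives
\[
f(R)\geq f(VWR)\geq f(R)+\sum_{j,k,l}\tr\big((E_{jk}R_l)^*(E_{jk}R_l)\big).
\]
Hence $E_{jk}R_l=0$ for all $j,k,l$.

It remains to see that the ranges of the $R_l$ span $\R^d$. Their span is
nonzero, because $\Phi_R(A_j)=A_j\neq0$ for some $j$. Let $J:\R^h\to\R^d$ be an
isometry onto it, and let $L'=J^*LJ$, a monic pencil of size $h$. The single
matrix $J$ is a certificate $L\to L'$. Since $JJ^*R_l=R_l$, the family
$(J^*R_l)$ is a certificate $L'\to L$. Thus $\cD_{L'}=\cD_L$, and $h=d$ because
$L$ has least size. So $E_{jk}=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:summand}}]
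If all $A_j$ vanish, then $L=1$ and $\cD_M(1)=\R^g$. This forces all $B_j$ to
vanish, and the claim is clear.

Otherwise, write $L=\bigoplus_pL^{(p)}$ and $M=\bigoplus_qM^{(q)}$ with
irreducible summands. No $L^{(p)}$ is constant and no two are unitarily
equivalent, since a constant or repeated summand could be dropped without
changing $\cD_L$. Take a certificate $W:M\to L$ from Corollary \ref{cor:cert},
and fix $p$. As $A_j=\sum_kW_k^*B_jW_k$ and $L^{(p)}$ is not constant, some $W_k$
is nonzero on the space on which $L^{(p)}$ acts. So for some $q$ the $(q,p)$
block of this $W_k$ is nonzero. By Lemma \ref{lem:key} the block intertwines the
coefficients of $L^{(p)}$ and $M^{(q)}$, and by Lemma \ref{lem:schur} these two
pencils are unitarily equivalent. Distinct $p$ give distinct $q$, because the
$L^{(p)}$ are pairwise inequivalent. The direct sum of the chosen $M^{(q)}$ is
the required subpencil.
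\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:gleich}}]
Unitarily equivalent pencils have the same matricial LMI set, which gives one
direction. For the other, let $L$ be a pencil of least size with
$\cD_L=\cD_{L_1}=\cD_{L_2}$. By Theorem \ref{thm:summand}, each $\tilde L_i$ has a
subpencil unitarily equivalent to $L$. This subpencil is defining, so by
minimality it is all of $\tilde L_i$. Thus $\tilde L_1$ and $\tilde L_2$ are both
unitarily equivalent to $L$.
\end{proof}

\begin{example}
The maximizer in Lemma \ref{lem:key} detects redundancy. Let $g=1$,
$A_1=\diag(1,-1,0)$ and $B_1=\diag(1,-1)$, so that $L=M\oplus1$ does not have
least size. The matrices
\[
W_1=\begin{bmatrix}1&0&0\\0&1&0\end{bmatrix},\qquad
W_2=\frac1{\sqrt2}\begin{bmatrix}0&0&1\\0&0&1\end{bmatrix}
\]
form a certificate $M\to L$, and $B_1W_2\neq0=W_2A_1$. The identity certificate
$L\to L$ has $f=2$. With $V=(W_1^*)$, the certificate $VW$ has $f=3$, the largest
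possible value. The ranges of its members span only the first two coordinate
axes, and the compression $L'$ is the smaller pencil $M$.
\end{example}

\end{document}
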